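\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Bounded slopes, one recursion: an elementary proof of the
certificate limit in first-price auctions, for any number of bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubin showed that the coercivity constant of the first-price auction at its
piecewise-linear equilibrium converges, as the grid is refined, to the
minimum of an explicit function of the prior. That proof treats two and
three bidders by a Newton--Kantorovich argument in weighted norms. It
reaches four bidders under extra hypotheses, partly by computer, and leaves
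the remaining cases as a conjecture. We give an elementary proof for every
number of bidders. The equilibrium equations are linear in the reciprocal
slopes once the knot values are held fixed. This yields a solution by the
intermediate value theorem and bounds the slopes of all solutions. The
oscillation of the slopes then follows from one scalar first-order
recursion, and the limit is the least eigenvalue of a $2\times2$ matrix,
minimized over values. No Jacobian is inverted and no step uses a computer.
\end{abstract}

\noindent\textbf{Keywords.} first-price auction, learning in auctions,
convergence certificates, Galerkin method, a priori bounds

\section{Introduction}

Gradient learning in the first-price auction cannot be justified by
monotonicity, because the auction's operator is not monotone
\cite{BLOPW}. Lubin \cite{Lubin} studies a local substitute: positivity of
the symmetric part of the Jacobian at the equilibrium of the bid space in
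which the learners work.

\paragraph{The quantity.} Let $c_m$ be the best constant of that quadratic
form on piecewise-linear bids with $m$ pieces. The central result of
\cite{Lubin}, called there the characterization theorem, is
\begin{equation}\label{eq:main}
  \lim_{m\to\infty}c_m=\min_{[0,1]}E,\qquad
  E=\frac{w_F}{f}+\tau-\sqrt{\tau^2+3\zeta^2},
\end{equation}
where $f$ is the density of the prior $F$ and $w_F,\tau,\zeta$ are the
explicit functions in \eqref{eq:data} below. It is proved for $F\in C^5$
with $f>0$ and two or three bidders (Theorem~6.5 there). For four bidders it
is proved under a bound on a curvature or on an amplitude (Theorems~6.9
and~6.10). The general case is Conjecture~6.7.

\paragraph{The proof in one sentence.} Instead of constructing one
equilibrium by perturbation, we show that positivity of the slopes forces
every equilibrium to have bounded slopes, after which the field satisfies a
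linear differential equation on each piece and can be estimated from the top
value downward.

\paragraph{Main results.} For every number $n\ge2$ of bidders and every
$F\in C^4[0,1]$ with $f>0$ we prove the following.
\begin{enumerate}
\item \emph{Existence and bounds} (Propositions~\ref{prop:exist}
  and~\ref{prop:slopes}). An equilibrium with $m$ pieces exists once
  $m>\max|f'|/f$. The slopes of all such equilibria lie between two positive
  constants.
\item \emph{The oscillation} (Proposition~\ref{prop:coef}). The coefficients
  of the quadratic form converge to an explicit two-periodic pattern,
  uniformly on $[0,1]$.
\item \emph{The limit} (Theorem~\ref{thm:main}). Formula \eqref{eq:main}
  holds for every choice of equilibria, and so does its version with a
  positive continuous weight.
\end{enumerate}
The third item contains Theorem~6.5 of \cite{Lubin} and the limit statements
of its Theorems~6.9 and~6.10, and it proves Conjecture~6.7. The other results
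of that paper, such as local uniqueness, rates and the Minty radius, are
neither used nor reproved.

\paragraph{Layout.} Section~\ref{sec:related} gives credits and
Section~\ref{sec:setting} the definitions. Sections~\ref{sec:arc1}
to~\ref{sec:arc3} state the three steps. Appendix~\ref{app} proves them in
full, without appeal to any result of the cited papers.

\section{Related work}\label{sec:related}

\paragraph{The earlier proof.} The only previous proof of \eqref{eq:main}
that we know is in \cite{Lubin}. It builds a Green's function for the
Jacobian by discrete Liouville--Green asymptotics, tracks two Newton steps in
weighted norms, and applies the Kantorovich theorem. Its wider four-bidder
result adds an interval-arithmetic verification over $1.3$ million boxes and
a matching argument. We replace all of this.

Several ideas are taken from that paper: the limit function, the
decomposition into knot masses, the top half hat as the source of the
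oscillation, and the reduction of the lowest knots to a forward recursion
for the uniform prior. So are the observation that crude bounds near zero
suffice when $n\ge3$ (its Proposition~6.8) and the halving of each knot mass
between two pieces (its Proposition~6.12). What is new here is the global
existence argument, the a priori bounds, the recursion for the means of the
field, and the rigidity lemma.

\paragraph{Learning in auctions.} The variational inequality and its
piecewise-linear version are studied by Bichler et al.\ \cite{BLOPW}.
Bichler, Hierhager and H\"ohener \cite{BHH} prove global convergence of the
gradient flow in function space and of a monotone grid scheme, which is a
different discretization from ours. Identity \eqref{eq:error} below is their
transport--damping form of the field, and it also appears in \cite{Lubin}.

\paragraph{Classical tools.} Shooting between two disjoint exit sets is a
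standard method for boundary value problems \cite{HM}; see \cite{LQ} for
positive solutions of a nonlinear recurrence. Alternating errors are a
familiar feature of Galerkin methods for convection \cite{ER}. Bounding an
assembled eigenvalue by element eigenvalues is the principle of Irons and
Treharne \cite{IT}.

\section{Setting}\label{sec:setting}

\paragraph{The auction.} There are $n\ge2$ bidders with independent values
drawn from $F\in C^4[0,1]$, with $f=F'>0$ on $[0,1]$. Put
\[
  G=F^{n-1},\qquad K=fG',\qquad \rho=G/G'.
\]
The symmetric equilibrium $\beta$ solves $(G\beta)'=vG'$ with $\beta(0)=0$.
Write $s_*=v-\beta$ and $p_*=1/\beta'$. Then $s_*p_*=\rho$ and
$s_*/v=\int_0^1G(tv)/G(v)\,dt$. Since $F/v$ is positive and $C^3$ on
$[0,1]$, so are
\[
  K/v^{n-2},\qquad \rho/v,\qquad s_*/v,\qquad p_* .
\]
The ingredients of $E$ in \eqref{eq:main} are the continuous functions
\begin{equation}\label{eq:data}
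  w_F=Kp_*-\tfrac12(Ks_*p_*^2)',\qquad
  \tau=\frac{G\beta''}{\beta'^2},\qquad
  \zeta=\frac{\tau(1)}3\Bigl(\frac{f(1)\beta'(1)\,G}{f\beta'}\Bigr)^{2/3}.
\end{equation}
Substituting $s_*G'=G\beta'$ shows that $w_F,\tau,\zeta,E$ are the functions
$w_F,\tau_F,\zeta_F,E_F^{\mathrm{osc}}$ of \cite{Lubin}. Both $\tau$ and
$\zeta$ vanish at $0$.

\paragraph{The discrete equilibria.} Let $h=1/m$, $v_k=kh$ and
$I_k=[v_{k-1},v_k]$, and let $\varphi_0,\dots,\varphi_m$ be the hat functions
of this grid. Let $V_m$ be the span of $\varphi_1,\dots,\varphi_m$. For
$b\in V_m$ with positive slopes write $s=v-b$ and $p=1/b'$. Put
$b_k=b(v_k)$, and let $\sigma_k$ and $p_k=1/\sigma_k$ be the values of $b'$
and $p$ on $I_k$. When everyone bids according to $b$, the marginal payoff
of value $v$ is $G'sp-G$. Multiplied by the density, it is the \emph{field}
\[
  u=K(sp-\rho).
\]
We call $b$ a \emph{Galerkin equilibrium} if its slopes are positive and
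\begin{equation}\label{eq:galerkin}
  \int_0^1u\varphi_k\,dv=0\qquad(1\le k\le m).
\end{equation}
The equilibria $\beta^*_m$ constructed in \cite{Lubin} are of this kind.

\paragraph{The certificate.} The operator is
$\av{\mathcal F(b),\eta}=-\int u\eta$. Differentiating in $b$ along $\eta$
gives
\[
  Q(\eta)=\av{D\mathcal F(b)\eta,\eta}
  =\int_0^1\bigl(Kp\,\eta^2+Ksp^2\,\eta\eta'\bigr)\,dv .
\]
For a continuous weight $\vartheta>0$ on $[0,1]$, let $c_m^\vartheta$ be the
minimum of $Q(\eta)/\int\vartheta f\eta^2$ over nonzero $\eta\in V_m$. The
constant $c_m$ is the case $\vartheta=1$.

Throughout, $m>\max|f'|/f$. The positive constants $c,C$ and those in
$O(\cdot)$ depend only on $n$ and $F$ unless stated otherwise. They never
depend on $m$ or on the equilibrium.

\section{Arc I: the equilibria and their slopes}\label{sec:arc1}

On the piece $I_k$, let $L_k$ and $\ell_k$ be the mass and the centroid of
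the measure $K\varphi_{k-1}\,dv$. Let $R_k$ and $r_k$ be those of
$K\varphi_k\,dv$. Put $d_k=r_k-\ell_k$ and $L_{m+1}=0$. These numbers do not
depend on $b$, and they turn \eqref{eq:galerkin} into exact algebra.

\begin{lemma}[the rows]\label{lem:rows}
We have $ch\le d_k\le h$. For $k<m$ we have $L_{k+1}/R_k\ge c$ and
$L_{k+1}/R_k=1+O(1/k)$. Equation $k$ of \eqref{eq:galerkin} is
\begin{equation}\label{eq:row}
  R_k(r_k-b_k)\,p_k+L_{k+1}(\ell_{k+1}-b_k)\,p_{k+1}=B_k,\qquad
  B_k:=\int_0^1K(\rho+v-v_k)\varphi_k\,dv,
\end{equation}
and $B_k>0$. Hence every Galerkin equilibrium has $b_{k-1}<\ell_k$ for
$1\le k\le m$, and $b_m<r_m$.
\end{lemma}

Row $k<m$ determines $p_{k+1}$ from the earlier slopes, so the system has
one free parameter, $p_1$, and one final condition.

\begin{proposition}[existence]\label{prop:exist}
A Galerkin equilibrium exists.
\end{proposition}

\begin{proposition}[a priori bounds]\label{prop:slopes}
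Every Galerkin equilibrium satisfies $c\le\sigma_k\le C$ and
$r_k-b_{k-1}\ge cv_k$ for $1\le k\le m$.
\end{proposition}

\subsection*{How the arc works}
Each row says that two positive terms have a prescribed sum. Suppose that one
term is small at a place where the bid is close to the value. Then the same
is true two pieces later, and so on up to the top. But the top row has only
one term, which cannot be small. This keeps the bid away from the value, and
both slope bounds follow.

\section{Arc II: the oscillation}\label{sec:arc2}

Fix a Galerkin equilibrium, with $m$ large. By Proposition~\ref{prop:slopes}
there is a constant $k_0\ge2$ such that $cv\le s\le v$ for $v\ge v_{k_0-1}$.
Inside a piece $(sp)'=p-1$, and $p=(\rho+u/K)/s$. So in this range
\begin{equation}\label{eq:ode}
  u'=\Lambda u+S,\qquad
  \Lambda=\frac{K'}K+\frac1s,\qquad
  S=K\Bigl(\frac\rho s-1-\rho'\Bigr).
\end{equation}
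The coefficients involve $b$ but not $b'$, so they are continuous across the
knots. Let $\bar u_k$ be the mean of $u$ on $I_k$, let $\norm u_k$ be the
supremum of $|u|$ on $I_k\cup I_{k+1}$, and put
$\av{\psi}_k=\int_0^16\theta(1-\theta)\,\psi(v_{k-1}+\theta h)\,d\theta$.

\begin{lemma}[the recursion]\label{lem:rec}
We have $\bar u_m=-\frac h6\av{u'}_m$, and for $k_0\le k<m$,
\begin{gather}
  \bar u_k+\bar u_{k+1}
   =\tfrac h6\Lambda(v_k)(\bar u_{k+1}-\bar u_k)+g_k,\label{eq:rec}\\
  g_k=\tfrac h6\bigl(\av S_{k+1}-\av S_k\bigr)
   +O\bigl(k^{-2}(\norm u_k+hK(v_k))\bigr).\label{eq:g}
\end{gather}
\end{lemma}

Read downward, the recursion is damped, which bounds the field and the error
$\delta=b-\beta$.

\begin{lemma}[size of the field]\label{lem:size}
If $n\ge3$, then $|u|\le Chv^{1/3}$ on $[0,1]$. If $n=2$, then
$|u|\le Ch(v_k^{1/3}+1/k)$ on $I_k$. In both cases
$|\delta|+v|\delta'|\le Chv^{2-n}$.
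\end{lemma}

With two bidders the form $Q$ does not vanish near $v=0$, so the first few
pieces need one more fact.

\begin{lemma}[rigidity]\label{lem:rigid}
Let $b$ be continuous on $[0,\infty)$ and linear with positive slope on each
$[k-1,k]$, with $b(0)=0$. Suppose that $u=(v-b)/b'-v$ is orthogonal to the
hat at every integer $k\ge1$ and tends to $0$ at infinity. Then $b=v/2$.
\end{lemma}

Integration by parts on each piece gives
\begin{equation}\label{eq:decomp}
  Q(\eta)=\int_0^1D\eta^2\,dv+\sum_{k=1}^m\mu_k\,\eta(v_k)^2,\qquad
  D=Kp-\tfrac12(Ks)'p^2,
\end{equation}
where $\mu_m=\frac12(Ks)(1)\,p_m^2$ and, for $k<m$,
\begin{equation}\label{eq:mu}
  \mu_k=\tfrac12(Ks)(v_k)\,(p_k^2-p_{k+1}^2)
  =\tfrac12(p_k+p_{k+1})\bigl(u(v_k^-)-u(v_k^+)\bigr).
\end{equation}
The knot masses are thus proportional to the jumps of the field.

\begin{proposition}[the coefficients]\label{prop:coef}
Along any sequence of Galerkin equilibria with $m\to\infty$, the mass $\mu_m$
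has a positive limit, and
\[
  D=w_F-f\tau+o(1),\qquad
  \mu_k=hf(v_k)\bigl(\tau(v_k)-(-1)^{m-k}\zeta(v_k)\bigr)+o(h),
\]
uniformly in $v\in[0,1]$ and in $1\le k<m$.
\end{proposition}

\subsection*{How the arc works}
Away from $0$, and after removing the alternating sign, \eqref{eq:rec} is a
one-step scheme for $U'=\Lambda U/3$. Solving this equation produces $\zeta$.
Near $0$ we need only that the jumps of $u$ are small compared with $h$. For
$n\ge3$ the factor $v^{1/3}$ gives this at once, so the fine structure of the
bottom layer never enters.

\section{Arc III: the limit}\label{sec:arc3}

\begin{theorem}[the characterization, for all $n$]\label{thm:main}
Let $n\ge2$ and $F\in C^4[0,1]$ with $f>0$ on $[0,1]$. Galerkin equilibria
exist for all $m>\max|f'|/f$. For every choice of them and every continuous
weight $\vartheta>0$ on $[0,1]$,
\[
  \lim_{m\to\infty}c_m^\vartheta=\min_{[0,1]}\frac E\vartheta .
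\]
\end{theorem}

Thus $c_m$ stays above a positive constant for all large $m$ exactly when
$\min E>0$. Moreover $E\le w_F/f+\tau-|\tau|$, and the right side is the
smooth-slope value of \cite{Lubin}. So the certificate fails for large $m$
if that value is negative somewhere.

\subsection*{How the arc works}
On one piece a linear function has two coordinates, its mean and its tilt. In
these coordinates the mass is the identity matrix and $Q$ is a $2\times2$
matrix with least eigenvalue $E$. A two-periodic profile realizes the
corresponding eigenvector on many pieces at once.

\section{Conclusion and open problems}

The limit \eqref{eq:main} does not depend on which equilibrium is chosen, and
it holds without restriction on the number of bidders. The argument leaves
three questions open.
\begin{enumerate}
\item \emph{Uniqueness.} Is there only one Galerkin equilibrium for large $m$?
\item \emph{Rates.} Do the rates of \cite{Lubin} extend to five or more
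  bidders?
\item \emph{Degenerate data.} We do not treat densities or weights that vanish
  at an endpoint. These include the weight $w_F/f$ for $n\ge3$, which
  \cite{Lubin} handles for $n=3$.
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{BHH} M.~Bichler, P.~Hierhager and J.-S.~H\"ohener. Last-iterate
convergence of payoff-gradient learning in M\"obius pricing games.
arXiv:2611.28897, 2026.
\bibitem{BLOPW} M.~Bichler, S.~B.~Lunowa, M.~Oberlechner, F.~R.~Pieroth and
B.~Wohlmuth. On the convergence of learning algorithms in Bayesian auction
games. arXiv:2311.15398, 2023.
\bibitem{ER} H.~C.~Elman and A.~Ramage. A characterisation of oscillations in
the discrete two-dimensional convection-diffusion equation.
\emph{Math.\ Comp.} 72:263--288, 2003.
\bibitem{HM} S.~P.~Hastings and J.~B.~McLeod. \emph{Classical Methods in
Ordinary Differential Equations}. American Mathematical Society, 2012.
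\bibitem{IT} B.~M.~Irons and G.~Treharne. A bound theorem in eigenvalues and
its practical applications. \emph{Third Conference on Matrix Methods in
Structural Mechanics}, 1971.
\bibitem{LQ} J.~S.~Lew and D.~A.~Quarles. Nonnegative solutions of a nonlinear
recurrence. \emph{J.\ Approx.\ Theory} 38:357--379, 1983.
\bibitem{Lubin} B.~Lubin. Coercive at the equilibrium, monotone nowhere: exact
convergence certificates for learning in first-price auctions. arXiv preprint,
November 2026.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Arc I: the equilibria and their slopes}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Write $v=v_{k-1}+\theta h$ on $I_k$. Then
$c\theta^{n-2}\le K(v)/K(v_k)\le C$. So $L_k$ and $R_k$ are comparable to
$hK(v_k)$, and the probability density in $\theta$ proportional to $K$ is at
most $C$. Its variance is therefore at least $c$, and
\[
  d_k=h\,\frac{\operatorname{Var}\theta}
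  {\mathbb E\theta\;\mathbb E(1-\theta)}\ge ch .
\]
The estimate $L_{k+1}/R_k=1+O(1/k)$ holds because $K=K(v_k)(1+O(1/k))$ on
$I_k\cup I_{k+1}$.

On both pieces adjacent to $v_k$ we have $sp=(v-b_k)p-(v-v_k)$, which gives
\eqref{eq:row}. Since $K(\rho+v-v_k)=f\cdot((v-v_k)G)'$, integration by parts
and $h|f'|<f$ give
\[
  B_k=\int_{\operatorname{supp}\varphi_k}
  G\Bigl(|v-v_k|\frac fh-(v-v_k)f'\varphi_k\Bigr)dv>0 .
\]
If $k<m$ and $b_k\ge\ell_{k+1}$, the left side of \eqref{eq:row} is negative,
which is impossible. Finally $b_0=0<\ell_1$, and the last row gives
$b_m<r_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We construct open intervals $J_k$ of values of $p_1$ with two properties.
First, on $J_k$ there are positive continuous functions $p_1,\dots,p_k$ that
solve rows $1,\dots,k-1$ and satisfy $b_{k-1}<\ell_k$. Second, $p_k\to0$ at
one end of $J_k$ and $p_k\to\infty$ at the other. Start with
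$J_1=(0,\infty)$. Given $J_k$, put
\[
  N=B_k-R_k(r_k-b_k)p_k=B_k+hR_k-R_k(r_k-b_{k-1})p_k .
\]
Since $d_k<r_k-b_{k-1}<1$, the function $N$ is positive near the end where
$p_k\to0$ and negative near the other end. If $k=m$, a zero of $N$ is a
Galerkin equilibrium.

If $k<m$, put $\Delta=L_{k+1}(\ell_{k+1}-b_k)$. It is negative near the end
where $p_k\to0$, because $b_k\ge h/p_k$. Where $\Delta\le0$ we have $b_k>r_k$
and so $N>0$. Thus $\{N\le0\}$ and $\{\Delta\le0\}$ are disjoint, nonempty
and closed in $J_k$. Hence some open subinterval $J_{k+1}$ meets neither set
and has one endpoint in each. On it $p_{k+1}=N/\Delta$ is positive and solves
row $k$. It tends to $0$ at one end and to $\infty$ at the other.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
Put
\[
  t_k=r_k-b_{k-1},\qquad X_k=t_kp_k,\qquad
  Y_k=(\ell_k-b_{k-1})p_k=X_k-d_kp_k .
\]
By Lemma~\ref{lem:rows}, $X_k>Y_k>0$ and $t_k\ge d_k\ge ch$. Also
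\begin{equation}\label{eq:t}
  t_{k+1}=t_k(1-h/X_k)+(r_{k+1}-r_k),\qquad ch\le r_{k+1}-r_k\le2h .
\end{equation}
Row $k$ reads
$R_kX_k+L_{k+1}Y_{k+1}=B_k+hR_k=(R_k+L_{k+1})(\rho(v_k)+O(h))$. The terms are
positive, so $X_k$ and $Y_{k+1}$ are $O(v_k)$. Using
$L_{k+1}/R_k=1+O(1/k)$, we get
\begin{equation}\label{eq:sum}
  X_k+Y_{k+1}=2\rho(v_k)+O(h)\quad(k<m),\qquad X_m=\rho(1)+O(h).
\end{equation}
Subtracting consecutive relations gives, for $k\le m-2$,
\begin{equation}\label{eq:two}
  Y_{k+2}=X_k-d_{k+1}p_{k+1}+O(h),\qquad X_{k+2}=Y_{k+2}+d_{k+2}p_{k+2}.
\end{equation}

\emph{Step 1: for a small constant $\alpha>0$, we have
$X_k+t_{k+1}\ge\alpha v_k$ for all $k<m$.}
In this step $c$ and $C$ do not depend on $\alpha$. Suppose the claim fails,
and let $k$ be the largest index at which it does. Then
$h\le Ct_{k+1}\le C\alpha v_k$. So \eqref{eq:sum} gives
$X_{k+1}>Y_{k+1}\ge\frac32\rho(v_k)$. By the formula for $X_m$, this forces
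$k+1<m$. It also gives
\[
  p_{k+1}\ge cv_k/t_{k+1}\ge c/\alpha .
\]
By \eqref{eq:two}, $Y_{k+2}\le X_k<\alpha v_k$. Moreover
\[
  \ell_{k+2}-b_{k+1}>r_{k+1}-b_{k+1}=t_{k+1}(1-h/X_{k+1})\ge t_{k+1}/2 .
\]
Hence $p_{k+2}\le2\alpha v_k/t_{k+1}\le C\alpha\,p_{k+1}$, and
\eqref{eq:two} yields
\[
  X_{k+2}\le X_k-(c-C\alpha)\,h\,p_{k+1}+Ch\le X_k-4h .
\]
In particular $X_{k+2}<\alpha$, so $k+2<m$, again by the formula for $X_m$.
By \eqref{eq:t}, $t_{k+3}\le t_{k+1}+4h$. The claim therefore fails at $k+2$,
a contradiction.

\emph{Step 2: for a constant $\epsilon>0$ much smaller than $\alpha$, we have
$t_k\ge\epsilon v_k$.}
This holds for $k=1$. Suppose that it first fails at $k+1$, so that
$ch\le t_{k+1}<2\epsilon v_k$. By Step~1, $X_k\ge\alpha v_k/2\ge2h$. Then
\eqref{eq:t} gives $t_k\le2t_{k+1}\le4\epsilon v_k$, and so
$t_k/X_k\le8\epsilon/\alpha$. Applying \eqref{eq:t} once more,
\[
  t_{k+1}\ge\epsilon v_k+(c-8\epsilon/\alpha)h\ge\epsilon v_{k+1},
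\]
a contradiction. It follows that $p_k=X_k/t_k\le C$.

\emph{Step 3: $\sigma_k\le C$.}
Now \eqref{eq:two} gives $|X_{j+2}-X_j|\le Ch$ for all $j\le m-2$. Since
$\sigma_j=t_j/X_j$ and $b_k\le2v_k$,
\[
  2v_k\ge\sum_{0\le j\le k/4}h\sigma_{k-2j}
  \ge\frac{\epsilon v_k}2\sum_{0\le j\le k/4}\frac h{X_k+Cjh}
  \ge\frac{\epsilon v_k}{2C}\log\Bigl(1+\frac{Cv_k}{4X_k}\Bigr).
\]
So $v_k/X_k$ is bounded, and $\sigma_k=t_k/X_k\le v_k/X_k$.
\end{proof}

\subsection{Arc II: the oscillation}

For $v\ge v_{k_0-1}$ we have $cv\le s\le v$, and $s'$ and $p$ are bounded.
The definitions and \eqref{eq:ode} then give, inside each piece,
\begin{equation}\label{eq:crude}
  |\Lambda|+v|\Lambda'|\le C/v,\qquad
  |S|+v|S'|\le CK,\qquad
  |u|/v+|u'|+v|u''|\le CK .
\end{equation}
We enlarge $k_0$ so that $|h\Lambda|\le1$ in this range. Let $\Lambda_*$,
$S_*$ and $D_*$ denote $\Lambda$, $S$ and $D$ with $(s_*,p_*)$ in place of
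$(s,p)$. From $\rho=s_*p_*$ and $Ks_*=fG\beta'$ we obtain
\begin{equation}\label{eq:star}
  S_*=-Ks_*p_*'=f\beta'\tau,\qquad
  \Lambda_*=(\log fG^2\beta')',\qquad
  D_*=w_F-f\tau .
\end{equation}
In particular $S_*\in C^2[0,1]$ and $S_*(0)=0$.

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Since $\theta-\frac12=-\frac12\frac d{d\theta}[\theta(1-\theta)]$,
integration by parts gives
\[
  \int_{I_k}u\varphi_k=\tfrac h2\bar u_k+\tfrac{h^2}{12}\av{u'}_k,\qquad
  \int_{I_k}u\varphi_{k-1}=\tfrac h2\bar u_k-\tfrac{h^2}{12}\av{u'}_k .
\]
So \eqref{eq:galerkin} says exactly that $\bar u_m=-\frac h6\av{u'}_m$ and
\[
  \bar u_k+\bar u_{k+1}=\tfrac h6\bigl(\av{u'}_{k+1}-\av{u'}_k\bigr)
  \qquad(k<m).
\]
Insert \eqref{eq:ode}. The averages $\av\cdot_j$ and the ordinary mean agree
on affine functions, so \eqref{eq:crude} gives
$\av u_j-\bar u_j=O(h^2K(v_k)/v_k)$ for $j=k,k+1$. Therefore
\[
  \av{\Lambda u}_j=\Lambda(v_k)\,\bar u_j
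  +O\bigl(hv_k^{-2}(\norm u_k+hK(v_k))\bigr),
\]
and \eqref{eq:rec} and \eqref{eq:g} follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Since $s\le v$, we have $\Lambda\ge1/v-C$. So \eqref{eq:rec} gives
$|\bar u_k|\le\lambda_k|\bar u_{k+1}|+2|g_k|$, where
\[
  \lambda_k=\frac{1-h\Lambda(v_k)/6}{1+h\Lambda(v_k)/6}
  \le\exp\Bigl(-\frac1{3k}+Ch+\frac C{k^2}\Bigr).
\]
Thus $\lambda_k\cdots\lambda_{j-1}\le C(v_k/v_j)^{1/3}$. Also
$\bar u_m=O(h)$, and so
\begin{equation}\label{eq:down}
  |\bar u_k|\le Cv_k^{1/3}
  \Bigl(h+\sum_{j=k}^{m-1}v_j^{-1/3}|g_j|\Bigr)\qquad(k\ge k_0).
\end{equation}
By \eqref{eq:g} and \eqref{eq:crude}, $g_j=O(h^2v_j^{n-3})$. The sum in
\eqref{eq:down} is then $O(h)$ for $n\ge3$ and $O(hv_k^{-1/3})$ for $n=2$.
On $I_k$ with $k\ge k_0$ we have $|u-\bar u_k|\le Chv^{n-2}$. On
$[0,v_{k_0}]$ the slope bounds alone give $|u|\le Cv^{n-1}\le Chv^{n-2}$.
Hence $|u|\le Chv^{1/3}$ for $n\ge3$, and $|u|\le Ch$ for $n=2$.

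The definition of $u$ and $(G\beta)'=vG'$ give the identity
\begin{equation}\label{eq:error}
  (G\delta)'=-b'u/f .
\end{equation}
Its right side is $O(h)$. Integrating from $0$ gives $|\delta|\le Chv^{2-n}$,
and then \eqref{eq:error} gives $|\delta'|\le Chv^{1-n}$.

It remains to sharpen the bound for $n=2$. Here $\delta=O(h)$ and
$\delta'=O(h/v)$. So for $v\ge v_{k_0-1}$ the difference
$S-S_*=K\rho\delta/(ss_*)$ is $O(h/v)$, and its derivative is $O(h/v^2)$.
Hence $g_j=O(h^2+h^3/v_j^2)$, and \eqref{eq:down} gives
$|\bar u_k|\le Ch(v_k^{1/3}+1/k)$. By \eqref{eq:ode}, $u'=O(v+h/v)$, so the
same bound holds for $u$ on $I_k$. For $k<k_0$ it follows from $|u|\le Ch$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Put $s_k=k-b_k$, $z_k=2s_k-k$ and $\pi_k=p_k-2>-2$. Then $z_0=0$ and
$z_k-z_{k-1}=\sigma_k\pi_k$. For $0<|a|<1$ we have
$u(k+a)=z_k+(s_k+a)\pi$, where $\pi=\pi_k$ if $a<0$ and $\pi=\pi_{k+1}$ if
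$a>0$. Let $x_k=u(k-\frac13)$. Since $u$ is linear on each piece,
orthogonality to the hat at $k$ says that $u(k+\frac13)=-x_k$. Thus for
$k\ge1$,
\[
  x_k-z_k=(s_k-\tfrac13)\pi_k,\quad
  -x_k-z_k=(s_k+\tfrac13)\pi_{k+1},\quad
  x_{k+1}-z_k=(s_k+\tfrac23)\pi_{k+1}.
\]
The first two relations add to
$(s_k-\frac13)p_k+(s_k+\frac13)p_{k+1}=2k$, so $s_k>-\frac13$. The last two
give
\begin{equation}\label{eq:convex}
  (3s_k+2)x_k=-(3s_k+1)x_{k+1}-z_k .
\end{equation}

Let $M=\max_k|x_k|$, which exists because $x_k\to0$. We claim that
$|z_k|\le M$ for all $k$. Otherwise take the first $k$ with $|z_k|>M$. Then
$\pi_k$ has the sign of $z_k$, while $x_k-z_k$ has the opposite sign. So
$s_k<\frac13$, and therefore $z_k<0$. Since $\pi_k>-2$, we get
$x_k<z_k+2(\frac13-s_k)=\frac23-k$. By \eqref{eq:convex},
\[
  (3s_k+1)(x_{k+1}+z_k)=-(3s_k+2)x_k+3s_kz_k
  >2k-\tfrac43-2s_k+6s_k^2>0 .
\]
Hence $x_{k+1}>|z_k|>M$, which is absurd. The claim is proved.

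If $M>0$, take the last $k$ with $|x_k|=M$. Then \eqref{eq:convex} gives
$(3s_k+2)M<(3s_k+1)M+M$, a contradiction. So $M=0$ and every $z_k$ vanishes,
which means that $b=v/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
Fix $a\in(0,1)$.

\emph{Above $a$.} In this part the constants may depend on $a$. By
Lemma~\ref{lem:size}, $u$, $\delta$ and $\delta'$ are $O(h)$ on $[a/2,1]$.
Hence so are
\[
  D-D_*,\qquad \Lambda-\Lambda_*,\qquad S-S_*,\qquad S'-S_*',\qquad u'-S_* .
\]
This gives the claim for $D$ on $[a,1]$. It also gives
$\mu_m\to\frac12(Ks_*p_*^2)(1)>0$, and $g_k=\frac{h^2}6S_*'(v_k)+O(h^3)$.
Define $U_k$ by
\[
  \bar u_k=(-1)^{m-k}hU_k+\tfrac{h^2}{12}S_*'(v_k).
\]
Lemma~\ref{lem:rec} becomes
\[
  U_{k+1}-U_k=\tfrac h6\Lambda_*(v_k)(U_k+U_{k+1})+O(h^2),\qquad
  U_m=-\tfrac16S_*(1)+O(h).
\]
The same relations hold for the grid values of the solution of
$U'=\Lambda_*U/3$ with $U(1)=-S_*(1)/6$. By \eqref{eq:star} and
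\eqref{eq:data} that solution is
\[
  U=-\frac{S_*(1)}6\Bigl(\frac{fG^2\beta'}{f(1)\beta'(1)}\Bigr)^{1/3}
   =-\tfrac12f\beta'\zeta .
\]
The discrete Gronwall inequality gives $U_k=U(v_k)+O(h)$ for $v_k\ge a$.
Since $u'=S_*+O(h)$,
\[
  u(v_k^-)-u(v_k^+)=\bar u_k-\bar u_{k+1}+hS_*(v_k)+O(h^2)
  =h\bigl(S_*+2(-1)^{m-k}U\bigr)(v_k)+O(h^2).
\]
Multiplying by $\frac12(p_k+p_{k+1})=1/\beta'(v_k)+O(h)$, as in
\eqref{eq:mu}, gives the claim for $\mu_k$ with error $O(h^2)$.

\emph{Below $a$.} Now the constants do not depend on $a$. Since $\tau$ and
$\zeta$ are continuous and vanish at $0$, it is enough to prove
\begin{equation}\label{eq:bottom}
  \limsup_{m\to\infty}\Bigl(\sup_{[0,a]}|D-D_*|
  +\max_{v_k\le a}\frac{|\mu_k|}h\Bigr)\le Ca^{1/3}
\end{equation}
and then let $a\to0$. By \eqref{eq:mu}, $|\mu_k|\le C\norm u_k$. For $n\ge3$
the slope bounds give $|D|+|D_*|\le Cv^{n-2}$, so \eqref{eq:bottom} follows
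from Lemma~\ref{lem:size}.

Let $n=2$. By Proposition~\ref{prop:slopes} and a diagonal argument, every
subsequence has a further subsequence along which each $\sigma_k$, with $k$
fixed, converges to a positive number. Then $b(hv)/h$ converges to a function
$\hat b$ on $[0,\infty)$. Since $\rho'(0)=1$, the function $u(hv)/(hK(0))$
converges, uniformly on each piece, to $\hat u=(v-\hat b)/\hat b'-v$. The
equations \eqref{eq:galerkin} pass to the limit, and Lemma~\ref{lem:size}
gives $|\hat u|\le C/k$ on $[k-1,k]$. By Lemma~\ref{lem:rigid}, $\hat b=v/2$
and $\hat u=0$.

As $\beta'(0)=\frac12$, it follows that $|u|/h+|\delta'|\to0$ uniformly on
$[0,Nh]$ for every fixed $N$. On $[Nh,a+h]$, Lemma~\ref{lem:size} bounds the
same quantity by $C(a^{1/3}+1/N)$ for large $m$. Finally
$|D-D_*|\le C(|\delta|+|\delta'|)$ and $\delta=O(h)$. Letting $N\to\infty$
proves \eqref{eq:bottom}.
\end{proof}

\subsection{Arc III: the limit}

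\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:exist}. For $\eta\in V_m$ with knot values
$\eta_j$, put
\[
  x_j=\frac{\eta_{j-1}+\eta_j}2,\qquad
  y_j=(-1)^{m-j}\,\frac{\eta_{j-1}-\eta_j}{2\sqrt3}.
\]
Then
\[
  \frac1h\int_{I_j}\eta^2=x_j^2+y_j^2,\quad
  \frac{\eta_{j-1}^2+\eta_j^2}2=x_j^2+3y_j^2,\quad
  (-1)^{m-j}\,\frac{\eta_{j-1}^2-\eta_j^2}2=2\sqrt3\,x_jy_j .
\]
Insert Proposition~\ref{prop:coef} into \eqref{eq:decomp}, and give half of
each interior knot mass to each adjacent piece. Freeze the continuous
coefficients at $v_j$ on $I_j$. Uniformly in $\eta$, with $\norm\eta$ the
$L^2(dv)$ norm, we obtain
\begin{align*}
  Q(\eta)&=h\sum_{j=1}^mf(v_j)\,P_{v_j}(x_j,y_j)
    +(\mu_m+O(h))\,\eta_m^2+o(1)\norm\eta^2,\\
  \int_0^1\vartheta f\eta^2\,dv
    &=h\sum_{j=1}^mf(v_j)\,\vartheta(v_j)(x_j^2+y_j^2)+o(1)\norm\eta^2,
\end{align*}
where
\[
  P_v(x,y)=\frac{w_F}f\,(x^2+y^2)+2\sqrt3\,\zeta\,xy+2\tau y^2 .
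\]
The term $O(h)\eta_m^2$ removes the half mass that the sum assigns to the top
knot. The least eigenvalue of $P_v$ is
$w_F/f+\tau-\sqrt{\tau^2+3\zeta^2}=E(v)$. Since $\mu_m$ has a positive limit,
$\liminf c_m^\vartheta\ge\min E/\vartheta$.

For the reverse inequality fix $\hat v\in(0,1)$, and let $(x,y)$ be a unit
eigenvector of $P_{\hat v}$ for $E(\hat v)$. Put
$\eta_k=x-(-1)^{m-k}\sqrt3\,y$ on $\lfloor\sqrt m\rfloor$ consecutive knots,
starting at a knot nearest to $\hat v$, and put $\eta_k=0$ elsewhere. On every
piece between two of these knots, $(x_j,y_j)=(x,y)$. The two end pieces
contribute $O(h)$ to each form, whereas $\norm\eta^2\sim h\sqrt m$. So the
quotient of the two forms tends to $E(\hat v)/\vartheta(\hat v)$. Taking the
infimum over $\hat v$ and using continuity gives
$\limsup c_m^\vartheta\le\min E/\vartheta$.
\end{proof}

\end{document}
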